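\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Patimo's formula for the coefficient of $q$ in Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
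We give a short and elementary proof, valid in every Coxeter group, of the formula that expresses the coefficient of $q$ in Kazhdan-Lusztig polynomials through diamond generating sets.
\end{abstract}

Let $x\leq y$ be elements of a Coxeter group $W$. The coefficient of $q$ in the Kazhdan-Lusztig polynomial $P_{x,y}(q)$ of \cite{KL} equals $c_{x,y}-d_{x,y}$, where $c_{x,y}$ counts the coatoms of the Bruhat interval $[x,y]$ and $-d_{x,y}$ is the second highest coefficient of the $R$-polynomial. Patimo \cite{Pat} found a way to read $d_{x,y}$ off the Bruhat graph of $[x,y]$. Start with a set of edges, and keep adding all the edges of any $4$-cycle (or \emph{diamond}) of which two adjacent edges are already present. Let $g_{x,y}$ be the least number of edges from which the whole graph can be obtained in this way. Then
\begin{equation}\label{main}
d_{x,y}=g_{x,y}.
\end{equation}

Patimo proved \eqref{main} for Weyl groups of type $ADE$. He derived $d_{x,y}\leq g_{x,y}$ from the theory of sheaves on moment graphs, noting that a theorem of Dyer \cite{Dye2} can be used instead. For the opposite inequality he refined the generalised lifting property of \cite{TW,CS}. Barkley, Gaetz and Lam \cite{BGL} extended \eqref{main} to all Coxeter groups, and theirs is the work closest to this paper. They quote the first inequality from \cite{Pat}. They prove the second by means of reflection orders and Dyer's path formula for $R$-polynomials, constructing a ``supporting chain'' alongside a certain increasing path. Formula \eqref{main} implies that the coefficient of $q$ depends only on the poset $[x,y]$, as the combinatorial invariance conjecture predicts. A proof of the whole conjecture has been announced in \cite{OAI}; invariance alone does not give \eqref{main}, and we make no use of it.

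In this paper we prove both inequalities, for arbitrary $W$, from the recursion for $R$-polynomials and four textbook facts on Coxeter groups. The argument needs no sheaves, reflection orders, path formula, reflection subgroups or generalised lifting property.

Sections \ref{secCG}, \ref{secKL} and \ref{secD} contain the background. In Section \ref{secMG} we prove $d_{x,y}\leq g_{x,y}$. As in \cite{Pat}, we place between the two numbers the dimension of a vector space going back to \cite{Dye2}, and we bound this dimension by a direct induction.

The new ingredient is in Section \ref{secKey}. Suppose that $y=vw$ with $\ell(y)=\ell(v)+\ell(w)$, and that $x=uw$ with $u\leq v$ and $\ell(x)=\ell(u)+\ell(w)-2$. If $t$ is a reflection with $ut<u$ and $tw<w$, we show that the edge from $x$ to $x'=utw$ is generated by the edges of $[x',y]$. The required diamonds are written down explicitly, and they come from the identity
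\[uw=(uts)(stw)\qquad\text{for $s$ a simple reflection.}\]
In Section \ref{secProof} we deduce $g_{x,y}\leq d_{x,y}$ by passing from $[x,y]$ to $[x',y]$ for an atom $x'$ with $d_{x,y}-d_{x',y}\in\{0,1\}$. This last induction has the same shape as the one in \cite{BGL}, and the idea of moving along a ladder of diamonds occurs in both \cite{Pat} and \cite{BGL}. We find $x'$ by cancelling a common right factor of $x$ and $y$, as one does when forming Deodhar's distinguished subexpressions \cite{Deo}.

\section{Preliminaries on the Bruhat order}\label{secCG}

Let $(W,S)$ be any Coxeter system, with identity $e$, length function $\ell$ and set of reflections $T$. We write $a\to b$ if $a^{-1}b\in T$ and $\ell(a)<\ell(b)$. These arrows generate the Bruhat order $\leq$, whose covering relation is written $\lessdot$. A product $v\cdot w$ is \emph{reduced} if $\ell(vw)=\ell(v)+\ell(w)$. For $s\in S$, the equality $vw=(vs)(sw)$ shows that
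\begin{equation}\label{shift}
\text{if $v\cdot w$ is reduced and $vs<v$, then $sw>w$ and $vs\cdot sw$ is reduced.}
\end{equation}

The four facts that we quote are the following.

\begin{itemize}
\item \emph{Subword property} \cite[\S 5.10]{Hum}. The elements $z\leq y$ are the products of the subwords of any fixed reduced word for $y$. Hence, if $v\cdot w$ is reduced, $v'\leq v$ and $w'\leq w$, then $v'w'\leq vw$.

\item \emph{Lifting property} \cite[Proposition 2.2.7]{BB}. If $a\leq b$ and $s\in S$ satisfies $as>a$ and $bs<b$, then $as\leq b$ and $a\leq bs$. Hence the maps $z\mapsto\min(z,zs)$ and $z\mapsto\max(z,zs)$ preserve $\leq$.

\item \emph{Roots} \cite[\S 5.7]{Hum}. In the geometric representation $\frh^*$ of $W$, each $t\in T$ acts as a reflection along a positive root $\alpha_t$. The roots of two different reflections are linearly independent. We have $w(\alpha_t)=\pm\alpha_{wtw^{-1}}$, with the sign $+$ exactly when $wt>w$.

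\item \emph{Maximal chains} \cite{BW}, \cite[\S 2.7]{BB}. Bruhat intervals are graded by $\ell$ and shellable. Hence any maximal chain of an interval can be turned into any other, through maximal chains, by changing one element at a time.
\end{itemize}

The next two lemmas are also well known. For the second, compare the proof of \cite[Proposition 3.3]{Dye}.

\begin{lemma}\label{sign}
\begin{enumerate}[i)]
\item Let $u,w\in W$ and $t\in T$. If both or neither of the inequalities $ut<u$ and $tw<w$ hold, then $uw\to utw$. If exactly one holds, then $utw\to uw$.
\item Let $a\to b$ and $s\in S$. Then $as\to bs$ unless $b=as$, and $sa\to sb$ unless $b=sa$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Put $r=w^{-1}tw$, so that $utw=uwr$. We have $w(\alpha_r)=\pm\alpha_t$, with the sign $+$ exactly when $tw=wr>w$. So the root $uw(\alpha_r)=\pm u(\alpha_t)$ is positive exactly when both or neither of the inequalities hold.

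ii) If $b=at$ with $t\neq s$, then $ts>s$, and i) gives $as\to ats=bs$. The other claim follows by taking inverses.
\end{proof}

\begin{lemma}\label{long}
If $a\to b$ and $\ell(b)-\ell(a)>1$, then there is a path of three arrows from $a$ to $b$.
\end{lemma}
\begin{proof}
We use induction on $\ell(b)$ and Lemma \ref{sign}.ii). Choose $s\in S$ with $bs<b$. Then $as\to bs$. If $as>a$, take $a\to as\to bs\to b$. If $as<a$, induction gives a path $as\to c\to c'\to bs$. If $c=a$ or $c'=cs$, then $a\to c'$, and we take $a\to c'\to bs\to b$. Otherwise we take $a\to cs\to c's\to b$.
\end{proof}

\section{The second coefficient of \texorpdfstring{$R$}{R}-polynomials}\label{secKL}

Our reference for this section is \cite[\S 5.1]{BB}. The polynomial $R_{x,y}\in\bbZ[q]$ is zero if $x\not\leq y$, and it is monic of degree $n=\ell(y)-\ell(x)$ if $x\leq y$. For $s\in S$ with $ys<y$ one has
\begin{equation}\label{Rrec}
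R_{x,y}=\begin{cases}
R_{xs,ys}&\text{if }xs<x,\\
(q-1)R_{x,ys}+qR_{xs,ys}&\text{if }xs>x.
\end{cases}
\end{equation}
For $x\leq y$, let $-d_{x,y}$ be the coefficient of $q^{n-1}$ in $R_{x,y}$. Then $d_{x,x}=0$, and comparing coefficients in \eqref{Rrec} gives
\begin{equation}\label{drec}
d_{x,y}=\begin{cases}
d_{xs,ys}&\text{if }xs<x,\\
d_{x,ys}+1&\text{if }xs>x\text{ and }xs\not\leq ys,\\
d_{x,ys}&\text{if }xs>x\text{ and }xs\leq ys.
\end{cases}
\end{equation}

\begin{lemma}\label{cancel}
Let $u\cdot w$ and $v\cdot w$ be reduced. Then $uw\leq vw$ if and only if $u\leq v$, and in this case $d_{uw,vw}=d_{u,v}$.
\end{lemma}
\begin{proof}
The first case of \eqref{Rrec}, applied once for each letter of a reduced word for $w$, gives $R_{uw,vw}=R_{u,v}$.
\end{proof}

The Kazhdan-Lusztig polynomials are determined by $P_{y,y}=1$ and, for $x<y$, by
\[\deg P_{x,y}\leq\frac{n-1}{2},\qquad q^nP_{x,y}(q^{-1})=\sum_{z\in[x,y]}R_{x,z}(q)P_{z,y}(q).\]
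They have constant term $1$. Write $q_{x,y}$ for the coefficient of $q$ in $P_{x,y}$, and $c_{x,y}$ for the number of $z$ with $x\leq z\lessdot y$. The summands with $\ell(y)-\ell(z)\geq 2$ have degree less than $n-1$, so the coefficients of $q^{n-1}$ give
\begin{equation}\label{qcd}
q_{x,y}=c_{x,y}-d_{x,y}.
\end{equation}

\section{Diamonds in the Bruhat graph}\label{secD}

The \emph{Bruhat graph} of $[x,y]$ has vertex set $[x,y]$ and an undirected edge $\{a,b\}$ for each arrow $a\to b$ inside $[x,y]$. Let $E_{x,y}$ be its set of edges. The following notions are those of \cite[\S 4]{Pat}.

\begin{definition}
A \emph{diamond} is a cycle on four distinct vertices of this graph. A set $K\subseteq E_{x,y}$ is \emph{diamond closed} if every diamond with two adjacent edges in $K$ has all its edges in $K$. For $F\subseteq E_{x,y}$, let $F^\diamond$ be the intersection of the diamond closed sets containing $F$. The set $F$ is \emph{diamond generating} if $F^\diamond=E_{x,y}$, and $g_{x,y}$ is the least size of such a set.
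\end{definition}

If $K\subseteq E_{x,y}$ is diamond closed and $z\in[x,y]$, then $K\cap E_{z,y}$ is diamond closed in $E_{z,y}$. We also need the following observation from \cite{Pat}, whose proof we include.

\begin{lemma}\label{chain}
If a diamond closed set $K\subseteq E_{x,y}$ contains the edges of a maximal chain of $[x,y]$, then $K=E_{x,y}$.
\end{lemma}
\begin{proof}
Changing one element of a maximal chain replaces two adjacent edges of a diamond by the other two. So $K$ contains the edges of every maximal chain, that is, all edges $a\lessdot b$. By Lemma \ref{long}, any other edge $a\to b$ forms a diamond with three edges of smaller length difference. It therefore lies in $K$ by induction on $\ell(b)-\ell(a)$.
\end{proof}

\section{Sections and the lower bound}\label{secMG}

\begin{definition}
A \emph{section} on an interval $I=[x,y]$ is a function $f:I\to\frh^*$ such that $f(tz)-f(z)\in\bbR\alpha_t$ whenever $t\in T$ and $z,tz\in I$. Let $V_I$ be the vector space of sections modulo constant functions.
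\end{definition}

Up to exchanging left and right, this is the space $V_{x,y}$ of \cite{Pat}. The two results of this section are known: the first is Patimo's argument for \cite[Proposition 4.7]{Pat}, and the second is one half of Dyer's theorem that $\dim V_{[x,y]}=d_{x,y}$ (\cite{Dye2}, see \cite[Remark 4.3]{Pat}). We prove both directly.

\begin{lemma}\label{Vg}
For $x\leq y$ we have $\dim V_{[x,y]}\leq g_{x,y}$.
\end{lemma}
\begin{proof}
For a section $f$, the edges $\{a,b\}$ with $f(a)=f(b)$ form a diamond closed set. Indeed, suppose that $f$ takes the value $\lambda$ on three vertices of a diamond, and let $z$ be the fourth vertex, with neighbours $tz$ and $rz$. Then $\lambda-f(z)\in\bbR\alpha_t\cap\bbR\alpha_r=0$.

Each edge $\{a,b\}$ imposes one linear condition $f(a)=f(b)$ on $V_{[x,y]}$. By the above, the conditions imposed by a diamond generating set force $f$ to be constant.
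\end{proof}

\begin{prop}\label{dV}
For $x\leq y$ we have $d_{x,y}\leq\dim V_{[x,y]}$.
\end{prop}
\begin{proof}
We use induction on $\ell(y)$, the case $y=e$ being trivial. Choose $s\in S$ with $ys<y$, and write $z_-=\min(z,zs)$ and $z_+=\max(z,zs)$. Put $I=[x,y]$ and $J=[x_-,ys]$. By the lifting property, $z\mapsto z_-$ maps $I$ to $J$, and $z\mapsto z_+$ maps $J$ to $I$.

For an interval $L$, put $\eps(L)=1$ if $L$ contains a pair $z,zs$, and $\eps(L)=0$ otherwise. Call a section on $L$ \emph{invariant} if $f(z)=f(zs)$ for all such pairs, and let $V_L^s\subseteq V_L$ be the corresponding subspace. By lifting, $\eps(I)=1$ exactly when $x\leq ys$, which is always the case if $xs>x$, and $\eps(J)=1$ exactly when $x_+\leq ys$. So the three cases of \eqref{drec} all read
\[d_{x,y}-\eps(I)=d_{x_-,ys}-\eps(J).\]
By the induction hypothesis for $J$, it suffices to prove
\[\dim V_I-\eps(I)\;\geq\;\dim V_I^s\;\geq\;\dim V_J^s\;\geq\;\dim V_J-\eps(J).\]

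\emph{First inequality.} The function $z\mapsto z(\alpha_s)$ is a section, and it is not invariant if $\eps(I)=1$.

\emph{Second inequality.} Given an invariant section $f$ on $J$, put $\tilde f(z)=f(z_-)$ for $z\in I$. Let $a\to b=ta$ be an arrow in $I$. If $b=as$, then $\tilde f(b)=\tilde f(a)$. Otherwise we also have $as\to bs=tas$. One of these two arrows ends at $b_-$ and so lies in $J$. The values of $f$ at its ends are $f(a_-)$ and $f(b_-)$, whence $\tilde f(b)-\tilde f(a)\in\bbR\alpha_t$. Thus $\tilde f$ is an invariant section on $I$. It is constant only if $f$ is, because $f(z)=\tilde f(z_+)$ for $z\in J$.

\emph{Third inequality.} We may assume $\eps(J)=1$. It is enough to show that a section $f$ on $J$ satisfying the single linear condition $f(x_-)=f(x_+)$ is invariant. Let $z,zs\in J$. The interval $[x_-,z_+]\subseteq J$ is stable under right multiplication by $s$, so $\delta(a)=f(as)-f(a)$ is defined on it, and $\delta(x_-)=0$. Let $a\to b=ta$ be an arrow in this interval with $\delta(a)=0$. If $b=as$, then $\delta(b)=0$. Otherwise $bsb^{-1}\neq t$, and
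\[\delta(b)=\bigl(f(tas)-f(as)\bigr)-\bigl(f(ta)-f(a)\bigr)\]
lies in $\bbR\alpha_{bsb^{-1}}\cap\bbR\alpha_t=0$. Following a path from $x_-$ to $z$, we get $\delta(z)=0$.
\end{proof}

\section{Almost reduced products}\label{secKey}

The next proposition takes the place of the generalised lifting property in \cite{Pat}, and of the increasing paths and supporting chains in \cite{BGL}.

\begin{prop}\label{key}
Let $v\cdot w$ be reduced, and let $u\leq v$ and $t\in T$ satisfy
\[ut<u,\qquad tw<w,\qquad \ell(uw)\geq\ell(u)+\ell(w)-2.\]
Put $x=uw$, $x'=utw$ and $y=vw$. Then $x\to x'\leq y$, and every diamond closed set $K\subseteq E_{x,y}$ containing $E_{x',y}$ contains the edge $\{x,x'\}$.
\end{prop}
\begin{proof}
Lemma \ref{sign}.i) gives $x\to x'$, and the subword property gives $x'\leq y$. For the main claim we use induction on the non-negative integer $2\ell(v)-\ell(u)$. Since $ut<u\leq v$, there is $s\in S$ with $vs<v$. By \eqref{shift} we have $sw>w$, so $s\neq t$. Lemma \ref{sign}.ii) now gives
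\begin{equation}\label{both}
uts<us\qquad\text{and}\qquad stw<sw.
\end{equation}

\textbf{Case 1:} $us<u$. The quadruple $(us,vs,sw,sts)$ satisfies the hypotheses on $(u,v,w,t)$, by \eqref{shift}, \eqref{both} and the lifting property. It yields the same $x$, $x'$ and $y$, so induction applies.

\textbf{Case 2:} $us>u$. Then $us\leq v$ by lifting, and $p=usw$ satisfies $x\to p\leq y$. We cannot have both $uts<ut$ and $stw<tw$, since $uw=(uts)(stw)$ would then have length at most $\ell(u)+\ell(w)-4$. We choose a reflection $r$, and with it the element $p'=usrw$, as follows.
\begin{itemize}
\item If $uts>ut$, let $r=sts$. Then $x'=(ut)w\to(ut)sw=p'$ by Lemma \ref{sign}.i), and $(us)r=uts<us$.
\item Otherwise $stw>tw$, and we let $r=t$. Then $x'=u(tw)\to us(tw)=p'$ by Lemma \ref{sign}.i), and $rw<w$.
\end{itemize}
In either case $x'\to p'$, and at least one of the inequalities
\begin{equation}\label{two}
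(us)r<us,\qquad rw<w
\end{equation}
holds. In particular $p'\leq y$ by the subword property. As $s\neq t$, the elements $x,x',p',p$ are distinct, so they form a diamond in $[x,y]$.
\begin{center}
\begin{tikzpicture}
\node (x) at (0,0) {$x=uw$};
\node (xx) at (4,0) {$x'=utw$};
\node (p) at (0,1.6) {$p=usw$};
\node (pp) at (4,1.6) {$p'=usrw$};
\path[->] (x) edge (xx) (x) edge (p) (xx) edge (pp);
\path[-] (p) edge (pp);
\end{tikzpicture}
\end{center}
The edge $\{x',p'\}$ lies in $E_{x',y}\subseteq K$, so it suffices to show that $\{p,p'\}\in K$.

If exactly one of the inequalities \eqref{two} holds, then $p'\to p$ by Lemma \ref{sign}.i), and $\{p,p'\}\in E_{x',y}\subseteq K$. If both hold, then $(us,v,w,r)$ satisfies the hypotheses of the proposition, because
\[\ell(p)\geq\ell(x)+1\geq\ell(us)+\ell(w)-2.\]
The set $K\cap E_{p,y}$ is diamond closed in $E_{p,y}$, and it contains $E_{p',y}$ since $p'$ lies above both $p$ and $x'$. By induction it contains $\{p,p'\}$.
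\end{proof}

\begin{example}
In type $A_3$, take $u=t=s_2$, $v=s_2s_1s_3$ and $w=s_2s_1$. Then $x=s_1$, $x'=s_2s_1$ and $y=s_2s_1s_3s_2s_1$. Choosing first $s=s_1$ and then $s=s_3$, the proof produces the diamonds
\[(s_1,\;s_2s_1,\;s_1s_2s_1,\;s_1s_2)\qquad\text{and}\qquad(s_1s_2,\;s_1s_2s_1,\;s_1s_3s_2s_1,\;y).\]
The second has three vertices in $[x',y]$, so it supplies the edge $\{s_1s_2,s_1s_2s_1\}$. The first then supplies $\{x,x'\}$.
\end{example}

\section{The coefficient of \texorpdfstring{$q$}{q} in arbitrary type}\label{secProof}

The following is \cite[Theorem 6.1]{Pat} in type $ADE$, and \cite[Theorem 1.2]{BGL} in general.

\begin{theorem}\label{thm}
Let $W$ be a Coxeter group and let $x\leq y$ in $W$. Then $d_{x,y}=g_{x,y}$.
\end{theorem}
\begin{proof}
Lemma \ref{Vg} and Proposition \ref{dV} give $d_{x,y}\leq g_{x,y}$. By induction on $\ell(y)-\ell(x)$, we construct a diamond generating set $F\subseteq E_{x,y}$ consisting of $d_{x,y}$ covering relations. For $x=y$ take $F=\emptyset$.

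Let $x<y$. Write $x=u\cdot w$ and $y=v\cdot w$ as reduced products with $\ell(w)$ as large as possible. Then $u<v$ by Lemma \ref{cancel}, so there is $s\in S$ with $vs<v$. By \eqref{shift}, we have $sw>w$ and $y=vs\cdot sw$ is reduced. Moreover $us>u$, for otherwise $sw$ would be a longer common right factor. By lifting, $u\leq vs$.

Put $x'=usw$. Lemma \ref{sign}.i) gives $x\to x'$, while $\ell(x')\leq\ell(u)+\ell(sw)=\ell(x)+1$. Hence $x\lessdot x'$ and $x'=u\cdot sw$ is reduced. By Lemma \ref{cancel},
\[x'\leq y,\qquad d_{x,y}=d_{u,v},\qquad d_{x',y}=d_{u,vs}.\]
Let $F'\subseteq E_{x',y}$ be the set given by induction. Its diamond closure in $E_{x,y}$ contains $E_{x',y}$.

\textbf{Case 1:} $us\not\leq vs$. Then $d_{x,y}=d_{x',y}+1$ by \eqref{drec}. Let $F$ consist of $F'$ and the edge $\{x,x'\}$.

\textbf{Case 2:} $us\leq vs$. Then $d_{x,y}=d_{x',y}$ by \eqref{drec}. Let $F=F'$. The element $x=(us)(sw)$ has length $\ell(us)+\ell(sw)-2$, and $x'=(us)s(sw)$. So Proposition \ref{key}, applied to $(us,vs,sw,s)$, shows that $\{x,x'\}\in F^\diamond$.

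In both cases $|F|=d_{x,y}$, and $F^\diamond$ contains $\{x,x'\}$ and $E_{x',y}$. It therefore contains the edges of a maximal chain of $[x,y]$, and $F^\diamond=E_{x,y}$ by Lemma \ref{chain}.
\end{proof}

\begin{cor}
In every Coxeter group we have $q_{x,y}=c_{x,y}-g_{x,y}$ for $x\leq y$. In particular, $q_{x,y}$ is determined by the isomorphism class of the poset $[x,y]$.
\end{cor}
\begin{proof}
The formula follows from \eqref{qcd} and Theorem \ref{thm}. For the last claim we use, as do \cite{Pat} and \cite{BGL}, that the poset $[x,y]$ determines its Bruhat graph up to isomorphism \cite[Proposition 3.3]{Dye}.
\end{proof}

\begin{remark}
It is observed in \cite{Pat} and \cite{BGL} that $g_{x,y}$ can be computed in the Hasse diagram. Our proof also gives this, if we quote one more known fact: when $a\to b$ and $\ell(b)-\ell(a)=3$, the interval $[a,b]$ is isomorphic to the Bruhat order of type $A_2$ (see the proof of \cite[Proposition 3.3]{Dye} and \cite[\S 2.7]{BB}).

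Allow only covering relations as edges, and only intervals of length two as diamonds. A set that generates all covering relations in this sense has at least $g_{x,y}$ elements, by Lemma \ref{chain}. To see that our set $F$ does generate them, only the last step of Proposition \ref{key} needs attention. If $p\to p'$, then $\ell(p')\leq\ell(u)+\ell(w)\leq\ell(x)+2$, so the diamond used there is allowed. If $p'\to p$, then $\ell(p)=\ell(x)+3$. In that case $[x,p]$ has two atoms $x',x''$, and both of its coatoms lie above $x'$. The interval $[x'',p]$ supplies the edge $\{x'',p'\}$, and then $[x,p']$ supplies $\{x,x'\}$.
\end{remark}

\begin{thebibliography}{BGL26}

\bibitem[BGL26]{BGL}
G.~T. Barkley, C.~Gaetz and T.~Lam.
Combinatorial invariance for the coefficient of $q$ in Kazhdan-Lusztig polynomials.
arXiv:2601.07793, 2026.

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti.
\emph{Combinatorics of Coxeter groups}.
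Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BW82]{BW}
A.~Bj\"orner and M.~Wachs.
Bruhat order of Coxeter groups and shellability.
\emph{Adv. Math.} 43:87--100, 1982.

\bibitem[CS17]{CS}
F.~Caselli and P.~Sentinelli.
The generalized lifting property of Bruhat intervals.
\emph{J. Algebraic Combin.} 45:687--700, 2017.

\bibitem[Deo85]{Deo}
V.~V. Deodhar.
On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells.
\emph{Invent. Math.} 79:499--511, 1985.

\bibitem[Dye91]{Dye}
M.~Dyer.
On the ``Bruhat graph'' of a Coxeter system.
\emph{Compositio Math.} 78:185--191, 1991.

\bibitem[Dye97]{Dye2}
M.~Dyer.
On coefficients of $q$ in Kazhdan-Lusztig polynomials.
In \emph{Algebraic groups and Lie groups}, Austral. Math. Soc. Lect. Ser. 9, Cambridge University Press, 1997.

\bibitem[Hum90]{Hum}
J.~E. Humphreys.
\emph{Reflection groups and Coxeter groups}.
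Cambridge University Press, 1990.

\bibitem[KL79]{KL}
D.~Kazhdan and G.~Lusztig.
Representations of Coxeter groups and Hecke algebras.
\emph{Invent. Math.} 53:165--184, 1979.

\bibitem[Ope26]{OAI}
OpenAI.
Combinatorial invariance of Kazhdan-Lusztig polynomials.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Pat21]{Pat}
L.~Patimo.
A combinatorial formula for the coefficient of $q$ in Kazhdan-Lusztig polynomials.
\emph{Int. Math. Res. Not.}, 2021. arXiv:1811.08184.

\bibitem[TW15]{TW}
E.~Tsukerman and L.~Williams.
Bruhat interval polytopes.
\emph{Adv. Math.} 285:766--810, 2015.

\end{thebibliography}
\end{document}
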